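\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}\def\P{\mathbb{P}}\def\Q{\mathbb{Q}}
\def\F{\mathcal{F}}\def\G{\mathcal{G}}\def\e{\varepsilon}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\dist{\operatorname{dist}}

\title{Weak-disorder asymptotics of the Lyapunov exponent for potentials with long-range dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Izrailev--Krokhin formula expresses the Lyapunov exponent of a weakly disordered one-dimensional Schr\"odinger operator through the spectral density of the potential. We prove it with no assumption on the decay rate of correlations. It holds in an $L^1$ sense in the energy for every purely non-deterministic potential with finite variance, and for Gaussian potentials with sharp spectral cut-offs. For functions of a long-memory Gaussian moving average it holds at every energy inside the band, the centre included, while the band edges obey a different scaling law, governed by a Hermite process.
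\end{abstract}

\section{Main results of the paper}

\subsection{The Izrailev--Krokhin formula}

Our subject is the behaviour, as $\lambda\downarrow0$, of the Lyapunov exponent
\[
\gamma_\lambda(E)=\lim_{n\to\infty}\frac1n\,\E\log\|A_{n-1}\cdots A_0\|,\qquad
A_j=\begin{pmatrix}\lambda V_j-E&-1\\1&0\end{pmatrix},
\]
of the operator $(\mathcal H_\lambda\psi)_n=-\psi_{n+1}-\psi_{n-1}+\lambda V_n\psi_n$ on $\ell^2(\Z)$, where
\begin{itemize}
\item $V_n=V_0\circ T^n$, with $T$ an invertible ergodic transformation of a standard probability space $(\Omega,\P)$,
\item $V_0$ is real, centred and square integrable.
\end{itemize}
Set $\rho(j)=\E[V_0V_j]$. When $V$ has a spectral density $S$, we normalize it by $\rho(j)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{ij\theta}S(\theta)\,d\theta$.

Formal perturbation theory \cite{Lu89,IK99} predicts that
\begin{equation}\label{IK}
\gamma_\lambda(-2\cos k)=\frac{S(2k)}{8\sin^2k}\,\lambda^2+o(\lambda^2),\qquad 0<k<\pi .
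\end{equation}
Izrailev and Krokhin applied this formula to potentials with non-summable correlations, in order to design media with effective mobility edges. A large theoretical and experimental literature rests on it, see \cite{IKM12}. The proofs of \eqref{IK} known to us require quantitative mixing, which excludes such potentials.

We assume that there is an increasing family of $\sigma$-fields $\F_n=T^{-n}\F_0$ such that, as $n\to+\infty$,
\begin{itemize}
\item[(A1)] $\|\E[V_0|\F_{-n}]\|_2\to0$;
\item[(A2)] $\delta_n:=\|V_0-\E[V_0|\F_n]\|_2=O(n^{-3})$.
\end{itemize}

\begin{remark}
(i) No rate is required in (A1), and (A2) is automatic for $\F_n=\sigma(V_j,j\le n)$. So every process with trivial past tail is allowed. This covers strongly mixing sequences with any rate, and all centred $L^2$ functions of the present and past of an i.i.d.\ sequence. Since $\gamma_\lambda$ is invariant under time reversal, it also covers $V_n=v(2^nx)$ for any centred $v\in L^2(\R/\Z)$.

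(ii) The assumptions place $V_0$ in $L^2(\F_{+\infty})\ominus L^2(\F_{-\infty})$, on which $T$ acts as a bilateral shift. Hence $S$ exists.
\end{remark}

\begin{theorem}\label{general}
Under {\rm(A1)} and {\rm(A2)},
\[
\lim_{\lambda\downarrow0}\int_0^\pi\Big|\frac{8\sin^2k}{\lambda^2}\,\gamma_\lambda(-2\cos k)-S(2k)\Big|\,dk=0 .
\]
\end{theorem}

Convergence at every $k$ is false in this generality: for i.i.d.\ potentials, \eqref{IK} fails at the band centre $k=\pi/2$ \cite{KW81,CK90}.

Assumption (A2) leaves room for potentials that are determined by their own past. Let $\nu$ be the standard Gaussian measure, and expand a centred $\Phi\in L^2(\R,\nu)$ in Hermite polynomials as $\Phi=\sum_{q\ge1}\frac{c_q}{q!}\mathrm{He}_q$.

\begin{corollary}\label{cutoff}
Let $g$ be a centred stationary Gaussian sequence with unit variance and an almost everywhere continuous spectral density. If $\sum_q q^\alpha c_q^2/q!<\infty$ for some $\alpha\in(0,1]$, then the conclusion of Theorem \ref{general} holds for $V_n=\Phi(g_n)$.
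\end{corollary}

For instance, let $V$ be Gaussian, with $S$ equal to a positive constant on a symmetric union of intervals and to zero elsewhere. Then the limit of $\lambda^{-2}\gamma_\lambda$ jumps from a positive value to zero at the corresponding energies. These are the effective mobility edges of \cite{IK99}.

\subsection{Long memory: the band centre and the band edges}\label{model}

We obtain results at individual energies for the discrete, causal counterpart of the media of Lechiheb, Nourdin, Zheng and Haouala \cite{LNZH}. Its ingredients are the following.
\begin{itemize}
\item[1.] A function $\Phi\in L^2(\R,\nu)$ of Hermite rank $m\ge1$, meaning that $\Phi$ is centred and $c_m$ is its first non-zero coefficient.
\item[2.] A number $H_0\in(1-\frac1{2m},1)$. We put $H=1+m(H_0-1)\in(\frac12,1)$.
\item[3.] A slowly varying function $L$, bounded away from $0$ and $\infty$ on compact subsets of $[1,\infty)$, and real numbers $(a_j)_{j\ge0}$ with $\sum a_j^2=1$ and $a_j\sim j^{H_0-3/2}L(j)$.
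\item[4.] Independent standard Gaussian variables $(\xi_i)_{i\in\Z}$.
\end{itemize}
We set
\begin{equation}\label{LM}
V_n=\Phi(g_n),\qquad g_n=\sum_{j\ge0}a_j\xi_{n-j},\qquad d(N)=N^HL(N)^m .
\end{equation}
The covariance $\rho(j)$ is of order $j^{2H-2}L(j)^{2m}$, so it is not summable.

\begin{theorem}\label{bulk}
Let $V$ be given by \eqref{LM}, and assume $a_{j+1}-a_j=O(j^{H_0-5/2}L(j))$. Then $S$ has a version that is continuous outside $2\pi\Z$, and \eqref{IK} holds uniformly on compact subsets of $(0,\pi)$. In particular, there is no anomaly at the band centre.
\end{theorem}

To describe the band edges, let $B$ be a two-sided Brownian motion, let $I_j$ be its $j$-fold Wiener--It\^o integral, and put $e_s(u)=(s-u)^{H_0-3/2}\mathbf 1_{u<s}$. Define
\begin{equation}\label{Z}
Z_0(t)=t,\qquad Z_j(t)=I_j\Big(\int_0^te_s^{\otimes j}\,ds\Big)\quad(1\le j\le m),\qquad Y=\frac{c_m}{m!}Z_m .
\end{equation}
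Up to normalization, $Z_j$ is the Hermite process of order $j$; we take continuous versions. For $x\in\R$, consider the equation
\begin{equation}\label{limit}
-\psi''+Y'\psi=x\psi .
\end{equation}
A solution is a $C^1$ function with $\psi'(t)-\psi'(s)=\int_s^t\psi(u)\,(dY(u)-x\,du)$ in the Riemann--Stieltjes sense. Let $M(t)$ be the matrix sending $(\psi(0),\psi'(0))$ to $(\psi(t),\psi'(t))$, and let $\Gamma(x)=\lim_n n^{-1}\E\log\|M(n)\|$.

\begin{theorem}\label{edge}
Let $V$ be given by \eqref{LM} and let $x\in\R$. Then $0<\Gamma(x)<\infty$. If $\lambda\downarrow0$ and the integer $N\to\infty$ are related by $\lambda N d(N)\to1$, then
\[
N\,\gamma_\lambda\big(-2+xN^{-2}\big)\longrightarrow\Gamma(x).
\]
In particular, $\gamma_\lambda(-2)\sim\Gamma(0)\,(L^m\lambda)^{1/(1+H)}$ when $L$ is constant.
\end{theorem}

The upper edge is obtained by changing $\Phi$ into $-\Phi$.

For i.i.d.\ potentials, \eqref{IK} was proved away from the centre by Pastur and Figotin \cite{PF92}. Their method was carried over to smooth functions of hyperbolic dynamics in \cite{CS95,BS00}. The closest rigorous work is that of Sadel and Schulz-Baldes \cite{SS08}. They treat all energies for bounded potentials, under a power-law mixing condition that makes $\rho$ summable, and they recover the law $\lambda^{2/3}$ of Derrida and Gardner \cite{DG84} at the edges. These papers provide error terms, which we do not. Theorem \ref{general} removes the mixing rate, the boundedness and all smoothness assumptions. The exponent $1/(1+H)$ was predicted from scaling arguments and simulations by Russ, Havlin and Webman \cite{RHW98}. Theorem \ref{edge} proves this prediction and identifies the scaling function. That correlations can suppress the central anomaly was observed, at a formal level, in \cite{THI15}.

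Our starting point is the scheme of \cite{LNZH}, which builds on \cite{GB12,Ta79}. One expresses the solution of a one-dimensional problem through oscillatory integrals of the medium, computes the limit for a simple class of integrands, and extends it with a bound that is uniform in the small parameter. For long-memory media, the lowest Hermite component then decides the limit. The additional difficulty here is that $\gamma_\lambda$ involves an infinite sample, and that Lyapunov exponents are not continuous in general. It is overcome by two new estimates, Proposition \ref{key} and Lemma \ref{ac}. Theorem \ref{general} may be compared with the theorem of Peligrad and Wu \cite{PW10}, by which the Fourier sums of an adapted process satisfying (A1) are asymptotically Gaussian at almost every frequency.

\subsection{Plan of the paper}

Section 2 collects the tools, including the uniform bound. The four results above are proved in Section 3, in the order in which they were stated.

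\section{Preliminary results}

\subsection{The reflection coefficient}\label{refl}

We use the following standard facts \cite{CL90,PF92}. The integrated density of states $\mathcal N$ satisfies $\int x^2\,d\mathcal N(x)=2+\lambda^2\rho(0)$, and the Thouless formula
\[
\gamma_\lambda(E)=\int\log|x-E|\,d\mathcal N(x)
\]
holds for all $E\in\C$. For $E$ in the upper half-plane $\C_+$, let $r_n(E)$ be the Weyl function of $\mathcal H_\lambda$ restricted to $(-\infty,n-1]$. It depends only on $(V_j)_{j<n}$, maps $\C_+$ holomorphically into itself, and satisfies $|r_n|\le1/\Im E$ and
\[
r_{n+1}=\varphi_n(r_n),\qquad \varphi_n(u)=\frac1{\lambda V_n-E-u},\qquad \gamma_\lambda(E)=-\E\log|r_0| .
\]

Write $E=-(\mu+\mu^{-1})$ with $\mu\in\C_+$ and $|\mu|<1$, and put
\[
\zeta_n=J_\mu(r_n),\qquad J_\mu(u)=\frac{\mu(u-\mu)}{1-\mu u},\qquad \e_n=\frac{\lambda\mu V_n}{1-\mu^2}.
\]
Direct computation gives
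\begin{gather}
\zeta_{n+1}=\mu^2\,\frac{\zeta_n-\e_n(1+\zeta_n)}{1+\e_n(1+\zeta_n)},\label{rec0}\\
1+\e_n(1+\zeta_n)=\frac{\mu^{-1}-r_n+\lambda V_n}{\mu^{-1}-r_n}=\frac{\mu\,(1-\mu r_{n+1})}{r_{n+1}(1-\mu r_n)} .\label{growth}
\end{gather}
By stationarity, \eqref{growth} yields $\gamma_\lambda(E)=-\log|\mu|+\E\log|1+\e_0(1+\zeta_0)|$.

At a real energy $E=-2\cos k$ we have $\mu=e^{ik}$ and $\e_n=is_n$, where
\[
s_n=\sigma V_n,\qquad \sigma=\frac{\lambda}{2\sin k}.
\]
Then \eqref{rec0} is an automorphism of the closed unit disc $\overline{\mathbb D}$, and it reads
\begin{equation}\label{rec}
\zeta_{n+1}=\mu^2(\zeta_n-is_nR_n),\qquad R_n=\frac{(1+\zeta_n)^2}{1+is_n(1+\zeta_n)} .
\end{equation}
Since $|s_nR_n|\le2$, separating the cases $|s_n|\le\frac14$ and $|s_n|>\frac14$ shows that
\begin{equation}\label{R}
|R_n|\le8,\qquad |R_n-(1+\zeta_n)^2|\le16|s_n| .
\end{equation}

By a \emph{state} at $(\lambda,k)$ we mean a law for $(\omega,\zeta_0)$ on $\Omega\times\overline{\mathbb D}$ that has first marginal $\P$, is invariant under $(\omega,\zeta_0)\mapsto(T\omega,\zeta_1)$, and satisfies
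\begin{equation}\label{state}
\gamma_\lambda(-2\cos k)=\E\log|1+is_0(1+\zeta_0)| .
\end{equation}

For almost every $k$, the Weyl function provides a state. Indeed, by the theorems of Fatou and Fubini, for almost every $k$ the function $r_0(-2\cos k+i\eta)$ almost surely has a finite limit as $\eta\downarrow0$. Put $c=|\Im\mu^{-1}|$. Then $|\zeta_0|\le1+|\bar\mu-\mu^{-1}|/c$, and the first equality in \eqref{growth} gives $\big|\log|1+\e_0(1+\zeta_0)|\big|\le\log(1+\lambda|V_0|/c)$. Dominated convergence and the Thouless formula now give \eqref{state}. We call the limit $\zeta_0=\zeta_0(k)$ the \emph{Weyl state}.

\subsection{A second-order expansion}

The next lemma is a form of the expansion of \cite{PF92} that uses no mixing. Take a sequence $(\lambda,k)\to(0,k_*)$ with $0<k_*<\pi$, and put $\mu_*=e^{ik_*}$. For each term, take a potential $\widetilde V_n=\widetilde V_0\circ T^n$ with $\|\widetilde V_0-V_0\|_2=o(\lambda)$, and a state for this potential. Let $\widetilde\gamma_\lambda$ be its Lyapunov exponent. For $p=1,2$, consider the property
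\[
(\mathrm E_p)\qquad \E[X\zeta_0^p]\to0\quad\text{for every }X\in L^1(\Omega).
\]

\begin{lemma}\label{expansion}
{\rm(i)} $(\mathrm E_p)$ holds if $\mu_*^{2p}$ is not an eigenvalue of $T$. It also holds if $\mu_*^{2p}=1$ and $\E\zeta_0^p\to0$.

{\rm(ii)} Assume $(\mathrm E_1)$ and $(\mathrm E_2)$, and let $W_\lambda\to W$ in $L^2(\Omega)$. Then
\begin{gather}
\sigma^{-2}\,\widetilde\gamma_\lambda(-2\cos k)=\tfrac12\rho(0)+\Re\big(i\sigma^{-1}\E[V_0\zeta_0]\big)+o(1),\label{exp1}\\
\sigma^{-1}\E\big[(W_\lambda-\mu^2W_\lambda\circ T)\,\zeta_0\big]\longrightarrow-i\mu_*^2\,\E[V_0\cdot W\circ T].\label{exp2}
\end{gather}
\end{lemma}

\begin{proof}
(i) By invariance, \eqref{rec} and \eqref{R}, we have $\E[X\zeta_0^p]=\mu^{2p}\E[(X\circ T)\zeta_0^p]+o(1)$ for bounded $X$. So every weak-$*$ limit point $y\in L^\infty(\Omega)$ of $\E[\zeta_0^p|\omega]$ satisfies $y\circ T=\mu_*^{2p}y$. In the first case $y=0$. In the second, $y$ is constant with mean zero.

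(ii) For $s\in\R$, $|\zeta|\le1$ and $u=is(1+\zeta)$, we have $(1+2|s|)^{-1}\le|1+u|\le1+2|s|$. Hence
\[
\big|\log|1+u|-\Re(u-u^2/2)\big|\le C\min(s^2,|s|^3).
\]
Insert this in \eqref{state}. The error is $o(\sigma^2)$ because the variables $\widetilde V_0^2$ are uniformly integrable. Moreover $\E[\widetilde V_0^2(1+\zeta_0)^2]\to\rho(0)$ and $\E[(\widetilde V_0-V_0)\zeta_0]=o(\sigma)$. This proves \eqref{exp1}. Next, $\E[W_\lambda\zeta_0]=\E[(W_\lambda\circ T)\zeta_1]$, so the left side of \eqref{exp2} equals $-i\mu^2\E[(W_\lambda\circ T)\widetilde V_0R_0]$. We conclude by \eqref{R}, dominated convergence, $(\mathrm E_1)$ and $(\mathrm E_2)$.
\end{proof}

\subsection{A bound that is uniform in the disorder}

Although $|\zeta_0(k)|$ may equal $1$, its correlation with any given random variable is of order $\lambda$ for most $k$. This requires neither (A1) nor (A2).

\begin{proposition}\label{key}
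For each compact interval $I\subset(0,\pi)$ there is a constant $C_I$, depending on $I$ only, such that the Weyl state satisfies
\[
\int_I\big|\E[W\zeta_0(k)]\big|^{1/2}\,dk\le C_I\big(\lambda\|V_0\|_2\|W\|_2\big)^{1/2}\qquad\text{for all }W\in L^2(\Omega).
\]
\end{proposition}

The proof uses a transfer operator, akin to the one of Campanino and Klein \cite{CK86} for independent potentials, together with Kolmogorov's classical bound for functions with positive real part.

\begin{proof}
{\bf (a) A contraction.} Let $\mathcal A$ be the Bergman space of holomorphic functions on $\C_+$ that are square integrable for the area measure. Let $\dist$ be the distance of the hyperbolic metric $|du|/\Im u$. The mean value property gives, for $F\in\mathcal A$,
\begin{equation}\label{berg}
|F(u)|\le\frac{\|F\|}{\sqrt\pi\,\Im u},\qquad\Big|\int_a^bF(u)\,du\Big|\le\dist(a,b)\,\|F\| .
\end{equation}
On $\mathfrak H=L^2(\Omega;\mathcal A)$ define, for $E\in\C_+$,
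\[
(K_EF)(\omega,u)=F\big(T\omega,\varphi_0(u)\big)\,\varphi_0'(u).
\]
Since $\varphi_0$ is an injective self-map of $\C_+$, a change of variables gives $\|K_E\|\le1$. The bounded family $K_E$ is holomorphic in $E$, as one sees by testing against point evaluations in $u$.

Let $\eta=\Im E$. The set $\varphi_0(\C_+)$ is a disc of radius $1/(2\eta)$. The map $\varphi_1$ translates this disc above height $\eta$ and then applies the hyperbolic isometry $u\mapsto-1/u$. So $\varphi_1(\varphi_0(\C_+))$ has hyperbolic area at most $\pi/(4\eta^4)$. By \eqref{berg}, $\|K_E^2\|\le\frac12$ when $\eta\ge1$. The Schwarz--Pick lemma, applied to $E\mapsto\langle K_E^2F,G\rangle$ for unit vectors $F,G$, then gives $\|K_E^2\|<1$ on all of $\C_+$. Thus $(1-K_E)^{-1}=(1+K_E)(1-K_E^2)^{-1}$ is holomorphic on $\C_+$, with norm at most $4$ when $\eta\ge1$.

{\bf (b) Its resolvent.} The function $h(E)=\langle(1-K_E)^{-1}F,F\rangle$ has non-negative real part, because $K_E$ is a contraction. So $\Re\sqrt h$ is harmonic and at least $\sqrt{|h|/2}$. It follows that, for every $\eta>0$,
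\[
\int_\R\frac{|h(x+i\eta)|^{1/2}}{\pi(1+x^2)}\,dx\le\sqrt2\,|h(i+i\eta)|^{1/2}\le2\sqrt2\,\|F\| .
\]
By polarization and homogeneity, there is an absolute constant $C$ such that, for all $F\in\mathfrak H$, $\beta\in\mathfrak H^*$ and $\eta>0$,
\begin{equation}\label{kolm}
\int_{-2}^2\big|\beta\big((1-K_{x+i\eta})^{-1}F\big)\big|^{1/2}\,dx\le C\big(\|\beta\|\,\|F\|\big)^{1/2}.
\end{equation}

{\bf (c) A formula for $\E[W\zeta_0]$.} Fix $E\in\C_+$, note that $\varphi_0(\mu)=(\lambda V_0+\mu^{-1})^{-1}$, and set
\[
\Lambda(F)=\E\int_\mu^{r_0}F(\omega,u)\,du,\qquad
\beta_\mu(F)=\E\int_\mu^{(\lambda V_0+\mu^{-1})^{-1}}F(T\omega,u)\,du .
\]
We have $|r_0|\le1/\eta$ and $\Im r_0\ge\eta(\lambda|V_{-1}|+|E|+1/\eta)^{-2}$. So $\dist(\mu,r_0)\in L^2(\Omega)$, and $\Lambda\in\mathfrak H^*$ by \eqref{berg}. The endpoints in $\beta_\mu$ are at distance $\dist(-\mu^{-1},-\mu^{-1}-\lambda V_0)$ from each other, whence
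\begin{equation}\label{beta}
\|\beta_\mu\|\le\lambda\|V_0\|_2/|\Im\mu^{-1}| .
\end{equation}
By stationarity, $\Lambda(F)=\E\int_\mu^{\varphi_0(r_0)}F(T\omega,u)\,du$. Splitting this integral at $\varphi_0(\mu)$ gives $\Lambda(F)=\beta_\mu(F)+\Lambda(K_EF)$. Finally $J_\mu(\mu)=0$, and $J_\mu'(u)=\mu(1-\mu^2)(1-\mu u)^{-2}$ belongs to $\mathcal A$. Therefore
\begin{equation}\label{formula}
\E[W\zeta_0]=\Lambda(WJ_\mu')=\beta_\mu\big((1-K_E)^{-1}WJ'_\mu\big).
\end{equation}

{\bf (d) Conclusion.} Both $\mu\mapsto\beta_\mu$ and $\mu\mapsto WJ'_\mu$ are holomorphic on the whole of $\C_+$, and \eqref{beta} holds there. Expand them in powers of $w=(\mu-i)/(\mu+i)$. Choose $b\in(0,1)$, depending on $I$, such that $|w|\le b^2$ whenever $E=-2\cos k+i\eta$ with $k\in I$ and $0<\eta\le1$. By Cauchy's inequalities, the $j$th coefficients have norms at most $C_I\lambda\|V_0\|_2b^{-j}$ and $C_I\|W\|_2b^{-j}$ respectively. Insert both series in \eqref{formula}, use the subadditivity of the square root, and apply \eqref{kolm} to each term. As $\sum_{j,l\ge0}b^{(j+l)/2}<\infty$, this gives the desired bound at height $\eta$, uniformly in $\eta\le1$. Let $\eta\downarrow0$ and apply Fatou's lemma.
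\end{proof}

\subsection{Adapted invariant measures}

Let $\Theta$ be an invertible measure-preserving map of $(\Omega,\P)$. Let $M:\Omega\to SL_2(\R)$ satisfy $\E\log\|M\|<\infty$, and call $\gamma(M)$ its Lyapunov exponent. We represent points of the projective line $\R P^1$ by unit vectors $u$. A probability $\Q=\P(d\omega)\kappa_\omega(du)$ is \emph{invariant} if it is preserved by $(\omega,u)\mapsto(\Theta\omega,M(\omega)u)$. Since $\Theta$ is invertible, this means $\kappa\circ\Theta=M\kappa$. Given a $\sigma$-field $\G$, we call $\Q$ \emph{adapted} if $\kappa$ is $\G$-measurable. The following is the usual Krylov--Bogolyubov argument.

\begin{lemma}\label{KB}
{\rm(i)} If $M\circ\Theta^{-j}$ is $\G$-measurable for all $j\ge1$, there is an adapted invariant $\Q$ with $\int\log|Mu|\,d\Q=\gamma(M)$.

{\rm(ii)} Let $M^N\to M$ in probability, with $\log\|M^N\|$ uniformly integrable, and let $\Q_N$ be adapted and invariant for $M^N$. Then, along a subsequence, $\int\log|M^Nu|\,d\Q_N\to\int\log|Mu|\,d\Q$ for some $\Q$ that is adapted and invariant for $M$.
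\end{lemma}

\begin{proof}
Probabilities with first marginal $\P$ form a sequentially compact set for the duality with $L^1(\Omega;C(\R P^1))$. Being adapted is a closed condition: it says that $\int X(\omega)f(u)\,d\Q=0$ whenever $f$ is continuous, $X$ is bounded and $\E[X|\G]=0$.

For (i), take a limit point of the Ces\`aro means of the forward images of $\P\otimes du$, where $du$ is the uniform probability. These images are adapted. The value of the integral follows by telescoping, since $\log\|A\|-\log2\le\int\log|Au|\,du\le\log\|A\|$.

For (ii), take a limit point of $\Q_N$. The functions $\log|M^Nu|$ and $X(\Theta\omega)f(M^Nu)$, for bounded $X$ and continuous $f$, converge in $L^1(\Omega;C(\R P^1))$. So the integrals and the invariance pass to the limit.
\end{proof}

We shall also need Ledrappier's invariance principle.

\begin{theorem}[\cite{Le86}; see also {\cite[Chapter 7]{Vi14}}]\label{Led}
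Let $\Theta$ be a measure-preserving map of a standard probability space $(\Omega,\P)$, not necessarily invertible. Let $M:\Omega\to SL_2(\R)$ satisfy $\E\log\|M\|<\infty$ and $\gamma(M)=0$. Then every invariant probability $\P(d\omega)\kappa_\omega(du)$ satisfies $\kappa\circ\Theta=M\kappa$ almost surely.
\end{theorem}

\subsection{Convergence to the Hermite process in $L^2$}\label{embed}

We need the limit theorem of Taqqu \cite{Ta79}, on which \cite{LNZH} relies, in a form that keeps track of the past. For each $N$, realize the model \eqref{LM} on the Wiener space by
\[
\xi_i=\sqrt N\,\big(B_{(i+1)/N}-B_{i/N}\big),\qquad\text{and put}\qquad Y^N(t)=\frac1{d(N)}\sum_{0\le n<Nt}V_n .
\]

\begin{lemma}\label{taqqu}
For $t\in[0,1]$, $Y^N(t)\to Y(t)$ in $L^2(\Omega)$. Moreover $\sup_{N}\sup_{t\le1}\|Y^N(t)\|_2<\infty$.
\end{lemma}

\begin{proof}
Put $a_j=0$ for $j<0$, $t_N=\lceil Nt\rceil/N$, and $e^N_s(u)=a_{\lfloor Ns\rfloor-\lfloor Nu\rfloor}/(N^{H_0-3/2}L(N))$. The component of $Y^N(t)$ in the $m$th chaos is $\frac{c_m}{m!}I_m(\int_0^{t_N}(e_s^N)^{\otimes m}ds)$. We have $e_s^N(u)\to e_s(u)$ for $u\ne s$. For small $\delta>0$, Potter's bound $L(y)/L(z)\le C\max\{(y/z)^\delta,(z/y)^\delta\}$, valid for $y,z\ge1$, gives
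\[
|e^N_s(u)|\le\bar e_s(u):=C|s-u|^{H_0-3/2}\max\{|s-u|^\delta,|s-u|^{-\delta}\}.
\]
Now $\langle\bar e_s,\bar e_{s'}\rangle^m\le C|s-s'|^{m(2H_0-2-2\delta)}$, which is integrable on $[0,1]^2$ for small $\delta$. So $\int_0^1\bar e_s^{\otimes m}ds\in L^2(\R^m)$, and the kernels converge in $L^2(\R^m)$ by domination. The higher chaoses have total variance at most
\[
\|\Phi\|_{L^2(\nu)}^2\int_0^1\!\!\int_0^1\langle\bar e_s,\bar e_{s'}\rangle^m\,\big|\E[g_{\lfloor Ns\rfloor}g_{\lfloor Ns'\rfloor}]\big|\,ds\,ds',
\]
which tends to zero by domination. The same estimates give the uniform bound.
\end{proof}

Finally, we recall Shigekawa's theorem \cite[Theorem 2.10.1]{NP12}: a non-constant finite sum of multiple Wiener--It\^o integrals has a density.

\section{Proofs of main results}

\subsection{Proof of Theorem \ref{general}}

We work along an arbitrary sequence $\lambda\downarrow0$, in four steps.

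\medskip
{\bf (a) Truncation.} Let $\ell=\lceil\lambda^{-2/5}\rceil$ and $\widetilde V_n=\E[V_n|\F_{n+\ell}]$. By (A2), $\|\widetilde V_0-V_0\|_2=O(\lambda^{6/5})$. Lidskii's inequality on finite boxes and Fatou's lemma show that the two integrated densities of states satisfy
\[
\|\mathcal N-\widetilde{\mathcal N}\|_{L^1(\R)}\le\lambda\,\E|V_0-\widetilde V_0|=o(\lambda^2).
\]
By the Thouless formula and an integration by parts, $\gamma_\lambda-\widetilde\gamma_\lambda$ is almost everywhere a fixed multiple of the Hilbert transform of $\mathcal N-\widetilde{\mathcal N}$. The weak $(1,1)$ inequality shows that $\lambda^{-2}(\gamma_\lambda-\widetilde\gamma_\lambda)\to0$ in measure.

In steps (b) and (c), $\zeta$ is the Weyl state of $\widetilde V$. Since $T$ has at most countably many eigenvalues, we may discard a null set of $k$ and assume that this state exists along the whole sequence and satisfies $(\mathrm E_1)$ and $(\mathrm E_2)$.

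\medskip
{\bf (b) Dependence on the future.} Let $n\ge1$, and let $X$ be bounded with $\E[X|\F_n]=0$. We claim that, for an absolute constant $C$,
\begin{equation}\label{future}
\limsup_{\lambda\downarrow0}\sigma^{-1}|\E[X\zeta_0]|\le C\|X\|_2\sum_{j>n}\delta_j .
\end{equation}
The variable $\zeta_{-\ell}$ is $\F_0$-measurable. Start from it and run \eqref{rec} for $-\ell\le j<0$, with $V_j'=\E[\widetilde V_j|\F_n]$ in place of $\widetilde V_j$. The result $\zeta_0'$ is $\F_n$-measurable, so $\E[X\zeta'_0]=0$. Note that $\|\widetilde V_j-V'_j\|_2\le\delta_{n-j}$.

By Chebyshev's inequality, $\sigma\sum_{j=-\ell}^{-1}(|\widetilde V_j|+|V'_j|)\le\frac14$ outside an event of probability $O(\lambda^2\ell^2)=o(\lambda)$. As $X$ is bounded, that event contributes $o(\lambda)$ to $\E[X(\zeta_0-\zeta_0')]$. For $|s|\le\frac14$, the map \eqref{rec} has derivative at most $e^{8|s|}$ in $\zeta$ and at most $16$ in $s$. So, outside the event,
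\[
|\zeta_0-\zeta'_0|\le C\sigma\sum_{j=-\ell}^{-1}|\widetilde V_j-V_j'| .
\]
The Cauchy--Schwarz inequality gives \eqref{future}.

\medskip
{\bf (c) Convergence in measure.} Fix $n\ge1$, and put $S_{2n}(\theta)=\sum_{|j|\le2n}\rho(j)e^{ij\theta}$. Applying \eqref{exp2} to $V_0,\dots,V_{2n-1}$ gives
\[
\sigma^{-1}\E[V_0\zeta_0]=\mu^{4n}\sigma^{-1}\E[V_{2n}\zeta_0]-i\sum_{j=1}^{2n}\mu^{2j}\rho(j)+o(1).
\]
So, by \eqref{exp1}, for almost every $k$,
\begin{equation}\label{partial}
\big|2\sigma^{-2}\widetilde\gamma_\lambda(-2\cos k)-S_{2n}(2k)\big|\le2\sigma^{-1}|\E[V_{2n}\zeta_0]|+o(1).
\end{equation}
Let $V^*$ be a bounded truncation of $V_{2n}$ with $\|V^*-V_{2n}\|_2\le1/n$. Write $V_{2n}=X+W$, where $X=V^*-\E[V^*|\F_n]$. Then
\[
\|X\|_2\le\|V_0\|_2,\qquad\|W\|_2\le\epsilon_n:=1/n+\|\E[V_0|\F_{-n}]\|_2 .
\]
In \eqref{partial}, we bound the contribution of $X$ by \eqref{future} and that of $W$ by Proposition \ref{key}. For a compact interval $I\subset(0,\pi)$, this gives
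\begin{multline*}
\limsup_{\lambda\downarrow0}\int_I\min\Big\{1,\big|2\sigma^{-2}\widetilde\gamma_\lambda(-2\cos k)-S(2k)\big|^{1/2}\Big\}\,dk\\
\le C_I\|V_0\|_2^{1/2}\Big(\epsilon_n+\sum_{j>n}\delta_j\Big)^{1/2}+\int_I|S_{2n}(2k)-S(2k)|^{1/2}\,dk .
\end{multline*}
Let $n\to\infty$. The first term vanishes by (A1) and (A2). The second vanishes by Kolmogorov's theorem that the Fourier series of an integrable function converges to it in $L^p$ for $p<1$. Together with step (a), this shows that
\[
G_\lambda(k):=8\lambda^{-2}\sin^2k\;\gamma_\lambda(-2\cos k)
\]
converges in measure to $G(k):=S(2k)$ on $(0,\pi)$.

\medskip
{\bf (d) Conclusion.} We use a sum rule in the spirit of \cite{KS03}. The logarithmic potential of the semicircle law satisfies
\[
\frac2\pi\int_0^\pi\log|x+2\cos k|\,\sin^2k\,dk\le\frac{x^2}4-\frac12\qquad(x\in\R),
\]
with equality on $[-2,2]$. Integrating against $d\mathcal N(x)$ gives $\int_0^\pi G_\lambda\le\pi\rho(0)=\int_0^\pi G$. Hence $\int|G_\lambda-G|\le2\int(G-G_\lambda)_+$. As $G_\lambda\ge0$, the last integral tends to zero by dominated convergence.\qed

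\subsection{Proof of Corollary \ref{cutoff}}

We represent $g$ as a moving average that depends very little on the future. Let $f$ be its spectral density. Up to a null set, $\{f>0\}\cap(0,\pi)$ is a disjoint union of open intervals $\Delta_p$, $p\ge1$, on each of which $\log f$ is bounded.

For $\Delta_p=(\theta_-,\theta_+)$, put $\chi(\theta)=(\theta_+-\theta)^{-1}-(\theta-\theta_-)^{-1}$. Define $u_p=e^{i\chi}\mathbf 1_{\Delta_p}$ on $(0,\pi)$, and extend it by $u_p(-\theta)=\overline{u_p(\theta)}$. Its Fourier coefficient of index $-n$ is $\frac1\pi\Re\int_{\Delta_p}e^{i(\chi(\theta)+n\theta)}d\theta$. If $t$ denotes the distance from $\theta$ to $\{\theta_-,\theta_+\}$, then $\chi'\ge t^{-2}$ and $|\chi^{(j+1)}|\le C_jt^{-j}\chi'$. For $n\ge1$, integrating by parts $j$ times produces no boundary terms, and leaves an integrand bounded by $C_j(nt+t^{-1})^{-j}\le C_jn^{-j/2}$. So this coefficient decays faster than any power of $n$.

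Let $O_p$ be the outer function with modulus $\sqrt f$ on $\Delta_p\cup(-\Delta_p)$ and $1$ elsewhere. It has real Taylor coefficients. Write $e^{in_p\theta}O_p(e^{i\theta})u_p(\theta)=\sum_{j\in\Z}a^p_je^{ij\theta}$, where $n_p\ge0$ is an integer. The $a^p_j$ are real. By the Cauchy--Schwarz inequality, $a^p_{-n}$ also decays faster than any power of $n$. Choose $n_p$ so large that $\sum_{j>n}(a^p_{-j})^2\le2^{-p}(1+n)^{-p}$ for all $n\ge0$. Then $\tau_n=\sum_p\sum_{j>n}(a^p_{-j})^2$ decays faster than any power of $n$.

With independent standard Gaussian variables $\xi^p_i$, the sequence $\sum_{p,j}a^p_j\xi^p_{n-j}$ has spectral density $f$, so we may take it to be $g$. Let $\F_n=\sigma(\xi^p_i:p\ge1,\ i\le n)$. The zero-one law gives (A1). Assumption (A2) follows from
\[
\delta_n^2=\sum_q\frac{c_q^2}{q!}\big(1-(1-\tau_n)^q\big)\le\tau_n^\alpha\sum_q\frac{q^\alpha c_q^2}{q!} .
\]
Hence Theorem \ref{general} applies.\qed

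\subsection{Proof of Theorem \ref{bulk}}

Let $T$ be the shift of $(\xi_i)$, and let $\F_n=\sigma(\xi_i,i\le n)$.

\medskip
{\bf (a) Preparation.} Apply Lemma \ref{KB}(i) to $M=A_0$ and $\G=\F_{-1}$. Send the direction of $(\psi_0,\psi_{-1})$ to the point $\zeta_0=J_\mu(\psi_{-1}/\psi_0)$ of the unit circle. By the algebraic identity \eqref{growth}, $A_0$ multiplies the norm $|\psi_0-\mu\psi_{-1}|$ of $\R^2$ by $|1+is_0(1+\zeta_0)|$. The integral in Lemma \ref{KB} does not depend on the norm, by invariance. So we obtain a state at \emph{every} $(\lambda,k)$, under which $(\xi_i)_{i\ge0}$ is independent of $(\zeta_0,\F_{-1})$.

\medskip
{\bf (b) A martingale decomposition.} We use Gordin's method \cite{Go69} at frequency $2k$. For $j\ge0$, let $W_j=\E[V_j|\F_{-1}]$ and $b_j=(a_{j-i})_{i<0}\in\ell^2$. In terms of multiple integrals with respect to $(\xi_i)$, we have $W_j=\sum_q\frac{c_q}{q!}I_q(b_j^{\otimes q})$. Moreover $\|b_j\|\downarrow0$, and
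\[
\|b_{j+1}^{\otimes q}-b_j^{\otimes q}\|\le q\|b_j\|^{q-1}\|b_{j+1}-b_j\| .
\]
Hence $W_j\to0$ in $L^2$ and, for large $j$,
\[
\|W_{j+1}-W_j\|_2\le C\|b_{j+1}-b_j\|\le Cj^{H_0-2}L(j),
\]
which is summable. By Abel summation, $U=\sum_{j\ge0}\mu^{2j}W_j$ converges in $L^2(\Omega)$, locally uniformly in $k\in(0,\pi)$. Define $D$ by
\begin{equation}\label{gordin}
V_0=D+U-\mu^2U\circ T .
\end{equation}
Then $D$ is $\F_0$-measurable and $\E[D|\F_{-1}]=0$. Furthermore,
\[
\mu^2\,\E[V_0\cdot U\circ T]=\sum_{j\ge1}\mu^{2j}\rho(j).
\]
So the Fourier series of $S$ converges locally uniformly outside $2\pi\Z$, and its sum is the continuous version of $S$.

\medskip
{\bf (c) Away from the centre.} By the continuity of $S$, it suffices to show that $2\sigma^{-2}\gamma_\lambda(-2\cos k)\to S(2k_*)$ along any sequence $(\lambda,k)\to(0,k_*)$ with $0<k_*<\pi$. We have $\E[D\zeta_0]=0$ by step (a). If $(\mathrm E_1)$ and $(\mathrm E_2)$ hold, then \eqref{gordin}, \eqref{exp1} and \eqref{exp2} give
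\[
2\sigma^{-2}\gamma_\lambda(-2\cos k)\longrightarrow\rho(0)+2\Re\sum_{j\ge1}\mu_*^{2j}\rho(j)=S(2k_*).
\]
The only eigenvalue of $T$ is $1$. By Lemma \ref{expansion}(i), it remains to prove that $\E\zeta_0^2\to0$ when $k_*=\pi/2$.

\medskip
{\bf (d) The centre.} Fix $t>0$, and choose $N=N(\lambda)$ with $\sigma d(N)\to t$. Since $H>\frac12$, we have $\lambda^2N\to0$. Put $\chi_n=2kn-2\sum_{j=0}^{n-1}s_j$ and $y_n=e^{-i\chi_n}\zeta_n$. By \eqref{rec} and \eqref{R},
\[
y_{n+1}-y_n=-is_n\big(e^{-i\chi_n}+e^{i\chi_n}y_n^2\big)+O(s_n^2)=-i\sigma V_n\big(\mu^{-2n}F_n^-+\mu^{2n}F_n^+\big)+O(s_n^2).
\]
Here $F_n^-=\mu^{2n}e^{-i\chi_n}$ and $F_n^+=\mu^{-2n}e^{i\chi_n}y_n^2$. These variables are determined by $\zeta_0$ and $\F_{n-1}$, and they satisfy $|F_n^\pm|\le1$ and $|F^\pm_{n+1}-F^\pm_n|\le C|s_n|$.

In the term with $F_n^+$, substitute \eqref{gordin} composed with $T^n$ for $V_n$. In the term with $F_n^-$, substitute its complex conjugate. Then sum over $0\le n<N$. The terms containing $D$ form a martingale, with $L^2$ norm $O(\lambda\sqrt N)$. Summation by parts bounds the terms containing $U$ by $O(\lambda+\lambda^2N)$ in $L^1$. The remainders contribute $O(\lambda^2N)$. Thus $\E|y_N-y_0|\to0$. By invariance and step (a),
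\[
|\E\zeta_0^2|=|\E\zeta_N^2|=\big|\E[\zeta_0^2e^{2i\chi_N}]\big|+o(1)\le\E\Big|\E\big[e^{-4i\sigma d(N)Y^N(1)}\big|\F_{-1}\big]\Big|+o(1).
\]
In the realization of Section \ref{embed}, we may condition on $\G=\sigma(B_u,u\le0)$ instead of $\F_{-1}$. Lemma \ref{taqqu} then yields
\[
\limsup|\E\zeta_0^2|\le\E\big|\E[e^{-4itY(1)}|\G]\big| .
\]
Given $\G$, the variable $Y(1)$ is a finite sum of multiple integrals with respect to $(B_u)_{u\ge0}$, and its kernel of order $m$ is not zero. So its conditional law has a density. By the Riemann--Lebesgue lemma and dominated convergence, the right side tends to zero as $t\to\infty$.\qed

\subsection{Proof of Theorem \ref{edge}}

We use the realization of Section \ref{embed}. Let $\Theta$ be the unit time shift of the increments of $B$, which is ergodic, and let $\G=\sigma(B_u,u\le0)$.

\medskip
{\bf (a) The transfer matrix as a function of the integrated potential.} For a bounded measurable function $P$ on $[0,1]$, define
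\[
\mathbf M(P)=\begin{pmatrix}1&0\\P(1)&1\end{pmatrix}X(1),\qquad X'=\mathsf A(P)X,\quad X(0)=\mathrm{Id},\qquad \mathsf A(p)=\begin{pmatrix}p&1\\-p^2&-p\end{pmatrix}.
\]
By Gronwall's lemma, $\mathbf M(P)\in SL_2(\R)$ is a continuous function of $(P(1),P)\in\R\times L^2(0,1)$, and
\begin{equation}\label{logM}
\log\|\mathbf M(P)\|\le1+|P(1)|+\int_0^1P(t)^2\,dt .
\end{equation}
Take $P(t)=Y(t)-xt$. A function $\psi$ solves \eqref{limit} if and only if $(\psi,\psi'-P\psi)$ solves the linear system with matrix $\mathsf A(P)$. So $M:=M(1)$ equals $\mathbf M(P)$. Since \eqref{limit} involves only the increments of $Y$, we have $M(n+1)=(M\circ\Theta^n)M(n)$. Thus $\Gamma(x)=\gamma(M)<\infty$.

Now consider the discrete equation at $E=-2+xN^{-2}$. Put $p_n=N(\psi_n-\psi_{n-1})$ and $P_n=\sum_{j=0}^{n-1}(N\lambda V_j-x/N)$. The equation becomes
\[
p_{n+1}=p_n+(P_{n+1}-P_n)\psi_n,\qquad\psi_{n+1}=\psi_n+p_{n+1}/N .
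\]
So the $n$th step multiplies the vector $(\psi_n,p_n-P_n\psi_n)$ by $\mathrm{Id}+\mathsf A(P_{n+1})/N$. This matrix equals $\exp(\mathsf A(P_{n+1})/N)$, because $\mathsf A(p)^2=0$. The transfer matrix over $N$ sites, in the variables $(\psi,p)$, is therefore exactly
\[
M^N=\mathbf M(P^N),\qquad P^N(t)=P_{\lceil Nt\rceil}=\lambda Nd(N)\,Y^N(t)-x\lceil Nt\rceil/N .
\]
As $\Theta$ shifts $(\xi_i)$ by $N$ sites, $\gamma(M^N)=N\gamma_\lambda(E)$. By Lemma \ref{taqqu}, $P^N\to P$ in $L^2(\Omega\times[0,1])$ and $P^N(1)\to P(1)$ in $L^2(\Omega)$. Hence $M^N\to M$ in probability, and $\log\|M^N\|$ is uniformly integrable by \eqref{logM}. The matrices $M^N\circ\Theta^{-j}$, $j\ge1$, are $\G$-measurable.

By Lemma \ref{KB}, it now suffices to prove that $\gamma(M)>0$, and that $\int\log|Mu|\,d\Q=\gamma(M)$ for every adapted invariant $\Q$.

\medskip
{\bf (b) Conditional absolute continuity.} The past and the future of $Y$ are dependent. The next lemma takes the place of independence. Its proof follows the stratification method of \cite{DLS98}. Let $\mathcal O$ be generated by $\G$ and by $(Z_m(t)-Z_m(1))_{t\ge1}$. Every $M\circ\Theta^j$ with $j\neq0$ is $\mathcal O$-measurable.

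\begin{lemma}\label{ac}
If $(\Sigma_\omega)$ is an $\mathcal O$-measurable family of Haar-null Borel subsets of $SL_2(\R)$, then $\P(M\in\Sigma)=0$.
\end{lemma}

\begin{proof}
For $f\in C_c^\infty(0,1)$, let $h_f(u)=c\int_{-\infty}^u(u-v)^{1/2-H_0}f'(v)\,dv$, where $1/c$ is the Beta integral $\mathrm B(H_0-\frac12,\frac32-H_0)$. This function is bounded, vanishes for $u\le0$, and is $O(u^{-1/2-H_0})$ at infinity. So $h_f\in L^2(\R)$. Fubini's theorem gives $\int e_s(u)h_f(u)\,du=f(s)$ for all $s$. Under the Cameron--Martin shift $dB\mapsto dB+h_f\,du$, the process $Z_m(t)$ therefore becomes
\begin{equation}\label{shift}
\sum_{j=0}^m\binom mj\int_0^tf(s)^j\,dZ_{m-j}(s).
\end{equation}
In particular, the shift fixes the variables that generate $\mathcal O$.

Given $f_1,f_2,f_3$ and $\tau\in\R^3$, let $\omega_\tau$ be the shift of $\omega$ associated with $f=\sum\tau_if_i$. Let $\Psi(\omega,\tau)$ be the matrix $\mathbf M(P)$ computed with \eqref{shift} in place of $Z_m$. It is smooth in $\tau$. For each $\tau$, almost surely, $M(\omega_\tau)=\Psi(\omega,\tau)$ and $\Psi(\omega_\tau,\cdot)=\Psi(\omega,\tau+\cdot)$.

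Let $(\psi_1,\psi_2)$ be the first row of $M(t)$. Variation of constants gives
\begin{equation}\label{der}
M^{-1}\partial_{\tau_i}\Psi(\omega,0)=\frac{c_m}{(m-1)!}\int_0^1f_i\begin{pmatrix}-\psi_1\psi_2&-\psi_2^2\\ \psi_1^2&\psi_1\psi_2\end{pmatrix}dZ_{m-1}.
\end{equation}
This is classical for smooth paths. It extends to continuous paths by uniform approximation, after an integration by parts, because $\psi_1$ and $\psi_2$ depend continuously on $P$ in the $C^1$ norm.

Let $\mathcal D$ be a countable subset of $C_c^\infty(0,1)$ that is dense for the $C^1$ norm. Suppose that the matrices \eqref{der}, with $f_i$ ranging over $\mathcal D$, do not span the traceless matrices. Then there is a non-zero quadratic form $Q$ with $\int f\,Q(\psi_1,\psi_2)\,dZ_{m-1}=0$ for all $f\in C_c^1(0,1)$. The Wronskian equals $1$, so the direction of $(\psi_1,\psi_2)$ turns strictly monotonically. Thus the $C^1$ function $Q(\psi_1,\psi_2)$ has no zero on some interval with rational endpoints, and $Z_{m-1}$ is constant on that interval. This has probability zero: it is impossible if $m=1$, and for $m\ge2$ the increments of $Z_{m-1}$ have densities. So, almost surely, $\partial_\tau\Psi(\omega,0)$ has rank $3$ for some triple in $\mathcal D^3$.

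Fix a triple, and let $\Omega_0$ be the event that this rank is $3$ and $M\in\Sigma$. For each $\tau$, almost surely, $\omega_\tau\in\Omega_0$ means that $\Psi(\omega,\cdot)$ is a local diffeomorphism at $\tau$ and $\Psi(\omega,\tau)\in\Sigma_\omega$. For fixed $\omega$, such $\tau$ form a Lebesgue-null set. By Fubini's theorem, $\P(\omega_\tau\in\Omega_0)=0$ for some $\tau$. The Cameron--Martin theorem gives $\P(\Omega_0)=0$. Summing over the triples ends the proof.
\end{proof}

{\bf (c) Positivity.} Suppose that $\gamma(M)=0$. Put $M_j=M\circ\Theta^j$, and work on the space of sequences $(M_j)_{j\in\Z}$. Lemma \ref{KB}(i) provides a random probability $\kappa$, which is a function of $(M_j)_{j<0}$, with $\kappa\circ\Theta=M\kappa$. Its projection $\kappa^+=\E[\kappa|M_j,j\ge0]$ defines an invariant measure over the one-sided shift. By Theorem \ref{Led}, $\kappa^+\circ\Theta=M\kappa^+$. Consequently, for every $n\ge1$,
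\[
\E[\kappa|M_j,j\ge-n]=M_{-1}\cdots M_{-n}(\kappa^+\circ\Theta^{-n})=\kappa^+ .
\]
Martingale convergence gives $\kappa=\kappa^+$. So $\kappa\circ\Theta$ is a function of $(M_j)_{j\ge1}$, and both $\kappa$ and $\kappa\circ\Theta$ are $\mathcal O$-measurable.

Almost surely, $M$ lies in $\Sigma=\{A:A\kappa=\kappa\circ\Theta\}$, which is a coset of the stabilizer of $\kappa$. No probability on $\R P^1$ is invariant under all of $SL_2(\R)$. So this stabilizer is a proper closed subgroup of a connected group, and it is Haar-null. This contradicts Lemma \ref{ac}.

\medskip
{\bf (d) Conclusion.} Since $\gamma(M)>0$, Oseledets' theorem gives a direction $v$, which is a function of $(M_j)_{j\ge0}$, such that $Mv=v\circ\Theta$ and $n^{-1}\log|M(n)u|\to\gamma(M)$ for all $u\ne v$. Let $\Q=\P(d\omega)\kappa_\omega(du)$ be adapted and invariant. The family
\[
\Sigma=\big\{A:\ A^{-1}(v\circ\Theta)\text{ is an atom of }\kappa\big\}
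\]
is $\mathcal O$-measurable. It is Haar-null, since $\kappa$ has at most countably many atoms. By Lemma \ref{ac}, $\kappa(\{v\})=0$ almost surely. Birkhoff's theorem for $\Q$ now gives $\int\log|Mu|\,d\Q=\gamma(M)$. By step (a), Theorem \ref{edge} is proved.\qed

\begin{thebibliography}{99}\small
\bibitem{BS00} J. Bourgain and W. Schlag, Anderson localization for Schr\"odinger operators on $\Z$ with strongly mixing potentials, \emph{Comm. Math. Phys.} 215 (2000).
\bibitem{CK86} M. Campanino and A. Klein, A supersymmetric transfer matrix and differentiability of the density of states in the one-dimensional Anderson model, \emph{Comm. Math. Phys.} 104 (1986).
\bibitem{CK90} M. Campanino and A. Klein, Anomalies in the one-dimensional Anderson model at weak disorder, \emph{Comm. Math. Phys.} 130 (1990).
\bibitem{CL90} R. Carmona and J. Lacroix, \emph{Spectral Theory of Random Schr\"odinger Operators}, Birkh\"auser, 1990.
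\bibitem{CS95} V. Chulaevsky and T. Spencer, Positive Lyapunov exponents for a class of deterministic potentials, \emph{Comm. Math. Phys.} 168 (1995).
\bibitem{DLS98} Yu. Davydov, M. Lifshits and N. Smorodina, \emph{Local Properties of Distributions of Stochastic Functionals}, AMS, 1998.
\bibitem{DG84} B. Derrida and E. Gardner, Lyapounov exponent of the one dimensional Anderson model: weak disorder expansions, \emph{J. Physique} 45 (1984).
\bibitem{Go69} M. Gordin, The central limit theorem for stationary processes, \emph{Dokl. Akad. Nauk SSSR} 188 (1969).
\bibitem{GB12} Y. Gu and G. Bal, Random homogenization and convergence to integrals with respect to the Rosenblatt process, \emph{J. Differential Equations} 253 (2012).
\bibitem{IK99} F. Izrailev and A. Krokhin, Localization and the mobility edge in one-dimensional potentials with correlated disorder, \emph{Phys. Rev. Lett.} 82 (1999).
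\bibitem{IKM12} F. Izrailev, A. Krokhin and N. Makarov, Anomalous localization in low-dimensional systems with correlated disorder, \emph{Phys. Rep.} 512 (2012); arXiv:1110.1762.
\bibitem{KW81} M. Kappus and F. Wegner, Anomaly in the band centre of the one-dimensional Anderson model, \emph{Z. Phys. B} 45 (1981).
\bibitem{KS03} R. Killip and B. Simon, Sum rules for Jacobi matrices and their applications to spectral theory, \emph{Ann. of Math.} 158 (2003).
\bibitem{LNZH} A. Lechiheb, I. Nourdin, G. Zheng and E. Haouala, Convergence of random oscillatory integrals in the presence of long-range dependence and application to homogenization, arXiv preprint (2016).
\bibitem{Le86} F. Ledrappier, Positivity of the exponent for stationary sequences of matrices, in \emph{Lyapunov Exponents}, Lecture Notes in Math. 1186, Springer, 1986.
\bibitem{Lu89} J. M. Luck, Cantor spectra and scaling of gap widths in deterministic aperiodic systems, \emph{Phys. Rev. B} 39 (1989).
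\bibitem{NP12} I. Nourdin and G. Peccati, \emph{Normal Approximations with Malliavin Calculus}, Cambridge Univ. Press, 2012.
\bibitem{PF92} L. Pastur and A. Figotin, \emph{Spectra of Random and Almost-Periodic Operators}, Springer, 1992.
\bibitem{PW10} M. Peligrad and W. B. Wu, Central limit theorem for Fourier transforms of stationary processes, \emph{Ann. Probab.} 38 (2010).
\bibitem{RHW98} S. Russ, S. Havlin and I. Webman, Anderson localization in a correlated landscape near the band edge, \emph{Philos. Mag. B} 77 (1998). See also arXiv:cond-mat/0205543.
\bibitem{SS08} C. Sadel and H. Schulz-Baldes, Positive Lyapunov exponents and localization bounds for strongly mixing potentials, \emph{Adv. Theor. Math. Phys.} 12 (2008); arXiv:math-ph/0702052.
\bibitem{Ta79} M. Taqqu, Convergence of integrated processes of arbitrary Hermite rank, \emph{Z. Wahrsch. Verw. Gebiete} 50 (1979).
\bibitem{THI15} L. Tessieri, I. Herrera-Gonz\'alez and F. Izrailev, The band-centre anomaly in the 1D Anderson model with correlated disorder, arXiv:1506.02016.
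\bibitem{Vi14} M. Viana, \emph{Lectures on Lyapunov Exponents}, Cambridge Univ. Press, 2014.
\end{thebibliography}

\end{document}
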